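\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hypothesis}[thm]{Hypothesis}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\bt}{\boldsymbol t}
\newcommand{\sd}{\sigma_{\rm disc}}
\newcommand{\se}{\sigma_{\rm ess}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Geometrically induced bound states of Dirac operators]{On geometrically induced bound states of two-dimensional Dirac operators with $\delta$-shell interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the massive Dirac operator in the plane with electrostatic and Lorentz scalar $\delta$-shell interactions of strengths $\eta,\tau$ on a smooth curve with straight ends. We determine all pairs $(\eta,\tau)$ for which every curve other than the straight line produces discrete eigenvalues. They include the purely Lorentz scalar interactions of any strength $\tau<0$, $\tau\neq-2$, and the critical pairs $\eta^2-\tau^2=4$, for which there are always infinitely many eigenvalues. For each non-critical pair with $|\eta|>|\tau|$ we construct a bent curve without discrete eigenvalues.
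\end{abstract}
\maketitle

\section{Introduction}

A particle attracted to an infinite curve can be trapped merely because the curve is bent. For Schr\"odinger operators with attractive $\delta$-interactions this is a theorem of Exner and Ichinose \cite{EI}: under mild asymptotic assumptions, every curve other than the straight line creates an eigenvalue, whatever the coupling strength. The goal of this paper is to decide when the same is true for the Dirac operator
\[
-i(\sigma\cdot\nabla)+m\sigma_3+(\eta\sigma_0+\tau\sigma_3)\delta_\Gamma,\qquad m>0,
\]
where $\Gamma\subset\R^2$ is a smooth curve with straight ends.

Behrndt, Exner, Holzmann, and Tu\v sek \cite{BEHT} proved the self-adjointness of this operator and computed its essential spectrum. They found eigenvalues in two regimes: near the nonrelativistic limit and, following the work \cite{FHL} on broken lines, for $\eta=0$, $\tau<0$, and a small angle between the ends. They named the extension of such results, towards the universality known for Schr\"odinger operators, as a challenge. Recently Holzmann, Lotoreichik, and Vogel \cite{HLV} showed that for $\eta=0$ the discrete spectrum is finite, and that it is non-empty if $\Gamma$ bounds a convex perturbation of a sector and $-\tau>0$ is sufficiently small or sufficiently large. For the critical strengths $\eta^2-\tau^2=4$, Borrelli, Carimati, and Fermi \cite{BCF} studied the line and the circle, and found an accumulation of eigenvalues for the circle.

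We answer the question for all $(\eta,\tau)$. If $\tau\le-|\eta|$, $\tau<0$, and the essential spectrum has a gap, then every bent curve binds; no assumption on convexity, on the angle, or on the size of the coupling is needed. In the critical case every bent curve has infinitely many eigenvalues. In all other cases the universal statement is false. In particular, it fails for arbitrarily weak attractive electrostatic interactions. The anomalous magnetic term, which is also allowed in \cite{BEHT}, is not treated here.

The existence proof perturbs a generalized eigenfunction, in the spirit of \cite{GJ}. The main point is that the first order gain vanishes only for the straight line. We reduce this to an overdetermined problem for the equation $\Delta P=2|\nabla P|$, where $P$ is the primitive of the square of a spinor. This primitive comes from the theory of the Ising model; see \cite{CS}, and \cite{Park} for the massive equation and its comparison principle. The counterexamples are small deformations of a line which are nearly resonant for the massless operator and therefore act repulsively. They are built with the Kerzman--Stein operator \cite{KS}.

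The paper is organized as follows. The results are stated in Section~\ref{s:main}. Section~\ref{s:pre} contains the preliminary material and the key estimate. Existence and absence of eigenvalues are proved in Sections~\ref{s:ex} and~\ref{s:abs}, and the curve needed in Section~\ref{s:abs} is constructed in Appendix~\ref{s:app}.

\subsection*{Notations}
The Pauli matrices are $\sigma_1,\sigma_2,\sigma_3$, the identity matrix is $\sigma_0$, and $\sigma\cdot x=\sigma_1x_1+\sigma_2x_2$. We identify $\R^2$ with $\C$ and put $\partial=\frac12(\partial_1-i\partial_2)$, $\bar\partial=\frac12(\partial_1+i\partial_2)$. The functions $K_0,K_1$ are the modified Bessel functions, and $\chi(x)=xK_1(x)$. For a self-adjoint operator $Q$ we write $Q[\xi]=(Q\xi,\xi)$. The letters $c,C$ denote positive constants that may change from line to line.

\section{Main results}\label{s:main}

\subsection{Definition of $A_{\eta,\tau}$ and its essential spectrum}
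We use the class of curves from \cite{BEHT}.

\begin{hypothesis}\label{hyp}
$\Gamma$ is the range of an injective $C^\infty$-map $\gamma:\R\to\R^2$ with $|\dot\gamma|=1$. For some $M>0$, $\dot\gamma$ is constant on $(-\infty,-M]$ and on $[M,\infty)$, and $\dot\gamma(M)\ne-\dot\gamma(-M)$.
\end{hypothesis}

Then $c|s-t|\le|\gamma(s)-\gamma(t)|\le|s-t|$. Let $\bt=\dot\gamma$ and $\nu=-i\bt$, and let $\Omega_\pm$ be the components of $\R^2\setminus\Gamma$, with $\nu$ pointing out of $\Omega_+$. For $m>0$ and $\eta,\tau\in\R$ put
\[
\alpha=\eta+\tau,\quad\beta=\eta-\tau,\quad d=\alpha\beta=\eta^2-\tau^2,\quad F=\diag(\alpha,\beta).
\]
The operator $A_{\eta,\tau}$ acts as $-i(\sigma\cdot\nabla)+m\sigma_3$ in $\Omega_\pm$. Its domain consists of the $f=f_+\oplus f_-\in L^2(\R^2;\C^2)$ with $(\sigma\cdot\nabla)f_\pm\in L^2(\Omega_\pm;\C^2)$ and
\[
-i(\sigma\cdot\nu)(f_+-f_-)=\tfrac12F(f_++f_-)\quad\text{on }\Gamma.
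\]
The speed of light is set to one. This is no restriction, since $A^{m,c}_{\eta,\tau,0}=cA^{mc,1}_{\eta/c,\tau/c,0}$ in the notation of \cite{BEHT}.

By \cite[Theorem~2.3]{BEHT}, $A_{\eta,\tau}$ is self-adjoint, its domain lies in $H^1(\R^2\setminus\Gamma;\C^2)$ if $d\neq4$, and $\R\setminus(-m,m)\subset\se(A_{\eta,\tau})$. With
\[
z_1=m\frac{4-\alpha^2}{4+\alpha^2},\qquad z_2=m\frac{\beta^2-4}{\beta^2+4},
\]
the same theorem shows that $\R\setminus\se(A_{\eta,\tau})$ is
\begin{itemize}
\item the open interval between $z_1$ and $z_2$ if $\tau<-|\eta|$; it is empty exactly for $d=-4$;
\item $(-m,z_1)$ if $\alpha<0$, $\beta\le0$, and $d<4$;
\item $(-m,m)\setminus\{z_*\}$ with $z_*=-\tau m/\eta$ if $d=4$.
\end{itemize}
The maps $Jf=\sigma_1\bar f$ and $f_+\oplus f_-\mapsto f_+\oplus(-f_-)$ give the antiunitary and unitary equivalences
\begin{equation}\label{sym}
A_{\eta,\tau}\simeq-A_{-\eta,\tau},\qquad A_{\eta,\tau}\simeq A_{-4\eta/d,-4\tau/d}\quad(d\ne0).
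\end{equation}

\subsection{Geometrically induced bound states}
Below, $\mathfrak n(\Gamma)=\sup_{\kappa>0}\|W_\kappa\|<\infty$, where $W_\kappa$ is the damped Cauchy integral in \eqref{SW}. This number depends only on the shape of $\Gamma$.

\begin{thm}\label{t:ex}
Let $\Gamma$ satisfy Hypothesis~\ref{hyp} and not be a straight line.
\begin{itemize}
\item[(i)] If $\tau\le-|\eta|$, $\tau<0$, and $d\ne-4$, then $\sd(A_{\eta,\tau})\neq\emptyset$. If moreover $\tau<-|\eta|$, there are at least two discrete eigenvalues, counted with multiplicity.
\item[(ii)] If $d=4$, then the discrete eigenvalues accumulate at $z_*$ from both sides.
\item[(iii)] If $d>0$, $d\neq4$, and $\min\{d,16/d\}<\mathfrak n(\Gamma)^{-2}$, then $\sd(A_{\eta,\tau})\neq\emptyset$.
\end{itemize}
\end{thm}

The restrictions in (i) cannot be removed, and (iii) is false without a condition on the curve.

\begin{thm}\label{t:abs}
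\begin{itemize}
\item[(i)] If $\tau\ge|\eta|$ or $d=-4$, then $\sd(A_{\eta,\tau})=\emptyset$ for every $\Gamma$ as in Hypothesis~\ref{hyp}.
\item[(ii)] If $d>0$ and $d\ne4$, then there is a smooth, compactly supported, non-trivial deformation $\Gamma$ of a straight line for which $\sd(A_{\eta,\tau})=\emptyset$.
\end{itemize}
\end{thm}

The two theorems cover the whole $(\eta,\tau)$-plane.

\begin{cor}
The discrete spectrum of $A_{\eta,\tau}$ is non-empty for every non-straight curve as in Hypothesis~\ref{hyp} if and only if
\[
\big(\tau\le-|\eta|,\ \ \tau<0,\ \ \eta^2-\tau^2\ne-4\big)\qquad\text{or}\qquad\eta^2-\tau^2=4.
\]
\end{cor}

\subsection{Special cases}
For purely Lorentz scalar interactions we obtain the following. It removes the convexity and coupling assumptions from the existence theorem of \cite{HLV}.

\begin{cor}
For $\Gamma$ as in Hypothesis~\ref{hyp} and $\tau\in(-\infty,0)\setminus\{-2\}$, one has $\sd(A_{0,\tau})\ne\emptyset$ if and only if $\Gamma$ is not a straight line.
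\end{cor}

Here the absence of discrete spectrum for the line is part of \cite[Theorem~2.3]{BEHT}. The case $\eta=\tau<0$ of Theorem~\ref{t:ex}~(i) shows that the eigenvalue in \cite[Theorem~2.7]{BEHT} exists for every speed of light. For purely electrostatic interactions, all bent curves bind exactly when $\eta=\pm2$.

\section{Preliminaries}\label{s:pre}

\subsection{Integral operators}
For $\kappa>0$ let $S_\kappa$ and $W_\kappa$ be the operators in $L^2(\Gamma)$ with kernels
\begin{equation}\label{SW}
\frac1{2\pi}K_0(\kappa|x-y|)\qquad\text{and}\qquad{\rm p.v.}\,\frac i{2\pi}\frac{\chi(\kappa|x-y|)}{x-y}.
\end{equation}
The operator $S_\kappa$ is non-negative and injective, and $\|S_\kappa\|\le C/\kappa$ by the Schur test. Since $\chi$ decreases from $1$ to $0$, $W_\kappa$ is an average of truncated Cauchy integrals. These are uniformly bounded on chord-arc curves \cite{David}, so $\mathfrak n(\Gamma)<\infty$.

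For $z\in(-m,m)$ put $\kappa=\sqrt{m^2-z^2}$, $r=\sqrt{(m+z)/(m-z)}$, $R=\diag(r^{1/2},r^{-1/2})$, and
\[
\cE_\kappa=\begin{pmatrix}\kappa S_\kappa&W_\kappa\\W_\kappa^*&-\kappa S_\kappa\end{pmatrix},\qquad
\cC_z=R\cE_\kappa R=\begin{pmatrix}(z+m)S_\kappa&W_\kappa\\W_\kappa^*&(z-m)S_\kappa\end{pmatrix}.
\]
Let $G_z$ be the fundamental solution of $-i(\sigma\cdot\nabla)+m\sigma_3-z$, and $\Phi_z\xi=G_z*(\xi\delta_\Gamma)$. We use the following facts from \cite[Section~3.2]{BEHT}. The map $\Phi_z$ is a bijection from $H^{-1/2}(\Gamma;\C^2)$ onto the space of $L^2$-solutions of the homogeneous equation in $\R^2\setminus\Gamma$, and on $\Gamma$
\begin{equation}\label{jump}
(\Phi_z\xi)_\pm=\mp\tfrac i2(\sigma\cdot\nu)\xi+\cC_z\xi,\qquad\big(\cE_\kappa(\sigma\cdot\nu)\big)^2=-\tfrac14 .
\end{equation}
Identify $L^2(\Gamma)$ with $L^2(\R)$ by arc length, and put $V=\diag(1,\bar\bt)$. By \cite[Proposition~3.2]{BEHT} and the identity $\sigma_2V(\sigma\cdot\nu)=-V$, the difference $V\cE_\kappa V^*-\cE^\Sigma_\kappa$ is compact. Here the superscript $\Sigma$ refers to the real line, and $\cE_\kappa^\Sigma$ is the Fourier multiplier
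\[
e_\kappa(p)=\frac{\kappa\sigma_3+p\sigma_1}{2\sqrt{p^2+\kappa^2}}.
\]
Consequently, for $\theta\in\R$,
\begin{equation}\label{ess}
\se(\theta\sigma_3+\cE_\kappa)=\big\{\pm(\theta^2+\theta v+\tfrac14)^{1/2}:0\le v\le1\big\}.
\end{equation}
As $\overline{W_\kappa}=-W_\kappa^*$, the map $J$ anticommutes with $\theta\sigma_3+\cE_\kappa$. So the spectrum of this operator is symmetric about $0$, including multiplicities.

The resolvent identity gives $\cC_z-\cC_{z'}=(z-z')\Phi_z^*\Phi_{z'}$. Thus $\cC_z$ is norm continuous in $z$, and $\cC_z[\xi]$ is strictly increasing for $\xi\ne0$. By \eqref{jump},
\begin{equation}\label{BS}
\ker(A_{\eta,\tau}-z)=\Phi_z\ker(I+F\cC_z),
\end{equation}
and for $d\ne4$ the kernel on the right lies in $L^2(\Gamma;\C^2)$. For $d\neq0$ we write $F^{-1}+\cC_z=RT(z)R$, where
\begin{equation}\label{T}
T(z)=\mu+\theta\sigma_3+\cE_\kappa,\quad a=\frac1{\alpha r},\quad b=\frac r\beta,\quad\mu=\frac{a+b}2,\quad\theta=\frac{a-b}2 .
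\end{equation}
Note that $ab=\mu^2-\theta^2=1/d$.

Finally, we recall the observation of \cite{EI} that
\begin{equation}\label{EI}
\|S_\kappa\|>\frac1{2\kappa}\quad\text{if $\Gamma$ is not straight.}
\end{equation}
Indeed, the kernel of $S_\kappa-S_\kappa^\Sigma$ is non-negative and not zero. On the other hand, $(S^\Sigma_\kappa-\frac1{2\kappa})[\phi(\cdot/n)]\to0$ for a cut-off function $\phi\ge0$ that equals $1$ near $0$.

\subsection{A quasilinear boundary value problem}
Let $\Omega\in\{\Omega_+,\Omega_-\}$ and $\varrho(x)=\dist(x,\Gamma)$. Up to a neighbourhood of $\Gamma$ of bounded width, $\Omega$ is a sector with opening angle in $(0,2\pi)$. Hence there are $C_0>0$ and an open sector $Y$, with vertex $0$ and opening angle less than $\pi$, such that
\begin{equation}\label{cone}
B(x,\varrho(x)-C_0)+Y\subset\Omega\qquad\text{for }x\in\Omega,\ \varrho(x)>C_0.
\end{equation}
Moreover, each point of $\Gamma$ is within distance $C_0$ of the centre of a unit disc disjoint from $\overline\Omega$. Let $\mathsf e$ be the unit vector on the axis of $Y$, and $c_0$ the sine of half its opening angle. For $x$ as in \eqref{cone} and $t\ge0$ we then have $\varrho(x+t\mathsf e)\ge\varrho(x)-C_0+c_0t$.

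We study the equation
\begin{equation}\label{P}
\Delta P=2|\nabla P|.
\end{equation}
A solution, and also the difference of two solutions, satisfies a linear equation $\Delta v+\mathsf b\cdot\nabla v=0$ with $|\mathsf b|\le2$. So the maximum principles, Hopf's lemma, and the elliptic estimates of \cite{GT} apply. The estimates are uniform up to $\Gamma$, because $\Gamma$ is straight outside a compact set.

\begin{lem}\label{l:comp}
Let $O\subset\Omega$ be open, and let $P_1,P_2\in C^2(O)\cap C(\overline O)$ be bounded, with $\Delta P_1\ge2|\nabla P_1|$ and $\Delta P_2\le2|\nabla P_2|$. Assume that $P_1\le P_2$ on $\partial O$ and, if $\varrho$ is unbounded on $O$, that $\limsup(P_1-P_2)\le0$ as $\varrho\to\infty$. Then $P_1\le P_2$ in $O$.
\end{lem}

\begin{proof}
The function $v=P_1-P_2$ satisfies $\Delta v\ge-2|\nabla v|$. Suppose that $s=\sup v>0$. There is $L$ such that each $x$ with $v(x)>s/2$ is within distance $L$ of the centre $y$ of a unit disc disjoint from $O$. Put $\omega(\rho)=1-e^{3(1-\rho)}$. The function $\omega(|\cdot-y|)$ satisfies $\Delta\omega\le-2|\nabla\omega|$ outside that disc. The maximum principle in $O\cap B(y,L+1)$ gives $v(x)\le s\,\omega(L)/\omega(L+1)$. This contradicts the definition of $s$.
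\end{proof}

\begin{lem}\label{l:P}
There is a solution $P\in C^2(\overline{\Omega_+})$ of \eqref{P} with $P=1$ on $\Gamma$, $0<P<1$ in $\Omega_+$, and $P+|\nabla P|\le Ce^{-c\varrho}$. Its gradient has no zeros in $\overline{\Omega_+}$, and $\partial_\nu P>0$ on $\Gamma$.
\end{lem}

\begin{proof}
\textit{Step 1.} Take bounded smooth open sets $O_n\subset\Omega_+$ that agree with $\Omega_+$ in $B(0,n)$. Prescribe smooth boundary values in $[0,1]$ that equal $1$ on $\Gamma\cap B(0,n-1)$ and vanish off $\Gamma$. By the Leray--Schauder theorem, with a priori bounds from the linear equation, \eqref{P} has a solution $0\le P_n\le1$ with these boundary values.

Let $\varrho(x)>C_0$. By \eqref{cone}, the sector $Y'=x-(\varrho(x)-C_0)\mathsf e+Y$ lies in $\Omega_+$. Let $y_1,y_2$ be the distances to the lines containing its sides, and put $\omega=e^{-2c_0y_1}+e^{-2c_0y_2}$. Then
\[
\Delta\omega=4c_0^2\omega=-2\partial_{\mathsf e}\omega\le2|\nabla\omega|\ \text{ in }Y',\qquad\omega\ge1\ \text{ on }\partial Y'.
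\]
Hence $P_n\le\omega$ in $O_n\cap Y'$, which gives $P_n(x)\le Ce^{-c\varrho(x)}$. By elliptic estimates a subsequence converges to a solution $P$ with the stated decay. The strong maximum principle and Hopf's lemma give $0<P<1$ and $\partial_\nu P>0$.

\textit{Step 2.} We exclude interior critical points by a classical level set argument; cf.\ \cite{Al}. Let $0<\vartheta<1$. By Lemma~\ref{l:comp}, each component of $\{P>\vartheta\}$ reaches $\Gamma$. So this set, taken in $\overline{\Omega_+}$, is path connected. By the same lemma, $\varrho$ is unbounded on each component of $\{P<\vartheta\}$. Each such component therefore contains a translate of $Y$, by \eqref{cone} and the decay of $P$. Any two translates of $Y$ intersect, so $\{P<\vartheta\}$ is path connected too.

Suppose that $\nabla P(x_0)=0$, and put $\vartheta=P(x_0)$. The function $w=2\partial P$ solves $\bar\partial w=|w|$. By the similarity principle \cite{Ve}, it is locally the product of a holomorphic function and a continuous function without zeros. Thus, for some $k\ge2$ and $a_0\ne0$,
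\[
P(x)-\vartheta=\re\big(a_0(x-x_0)^k\big)+o(|x-x_0|^k).
\]
There are four short segments issuing from $x_0$ on which the signs of $P-\vartheta$ alternate. Join the ends of the two positive ones in $\{P>\vartheta\}$, and the ends of the two negative ones in $\{P<\vartheta\}$. This gives two closed plane curves that meet only at $x_0$ and cross there, which is impossible.
\end{proof}

Choose a unit vector $\mathsf n$ that has non-negative scalar product with the outgoing directions of both ends. Then $\mathsf n\cdot x$ attains its minimum on $\Gamma$ at some point $x_0$. Put $y=\mathsf n\cdot(x-x_0)$. Reversing the orientation of $\Gamma$ changes neither $A_{\eta,\tau}$ nor $\cE_\kappa$. So in the rest of this section we may assume that
\begin{equation}\label{half}
\{y<0\}\subset\Omega_-,\qquad\Omega_+\subset\{y>0\}.
\end{equation}

\begin{lem}\label{l:rig}
Assume \eqref{half}, and let $P$ be as in Lemma~\ref{l:P}. Suppose that $\widetilde P\in C^1(\overline{\Omega_-})\cap C^2(\Omega_-)$ solves \eqref{P}, that $|\nabla\widetilde P|\le Ce^{-c\varrho}$, and that $\nabla\widetilde P=-\nabla P$ on $\Gamma$. Then $\Gamma$ is a straight line.
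\end{lem}

\begin{proof}
For $\varrho(x)>C_0$ the limit of $\widetilde P(x+t\mathsf e)$ as $t\to\infty$ exists, and it does not depend on $x$. After subtracting it we have $|\widetilde P|\le Ce^{-c\varrho}$. On $\Gamma$ the function $\widetilde P$ equals a constant $s$, and by Lemma~\ref{l:comp} its values lie between $0$ and $s$. Since $\partial_\nu\widetilde P<0$ on $\Gamma$, we have $s>0$.

Translate $P$ and $\widetilde P$ along one end of $\Gamma$. A subsequence converges, locally in $C^1$ up to the boundary, to exponentially decaying solutions in two complementary half-planes, with boundary values $1$ and $s$. By Lemma~\ref{l:comp} for a straight line, the limits are $e^{-2\varrho}$ and $se^{-2\varrho}$. Their gradients have equal length on the line, so $s=1$.

Lemma~\ref{l:comp}, applied to $\Gamma$ and to the line $\{y=0\}$, now gives
\[
P\ge e^{-2y}\ \text{ in }\Omega_+,\qquad\widetilde P\le e^{2y}\ \text{ in }\{y<0\}.
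\]
Equality holds in both at $x_0$. Therefore $|\nabla P(x_0)|\le2\le|\nabla\widetilde P(x_0)|$, and both numbers equal $2$. So $P-e^{-2y}\ge0$ vanishes at $x_0$ together with its normal derivative. By Hopf's lemma it vanishes identically. Hence $y=0$ on $\Gamma$.
\end{proof}

\subsection{The key estimate}
By \eqref{ess}, for $\theta\le0$ the essential spectrum of $\theta\sigma_3+\cE_\kappa$ has distance $|\theta+\frac12|$ from $0$. Bending always creates spectrum closer to $0$.

\begin{prop}\label{p:key}
Let $\Gamma$ be non-straight, $\kappa>0$, $\theta<0$, and $\theta\ne-\frac12$. Then
\[
\dist\big(0,\sigma(\theta\sigma_3+\cE_\kappa)\big)<|\theta+\tfrac12|.
\]
\end{prop}

\begin{proof}
By scaling we take $\kappa=1$, and we assume \eqref{half}. Let $D=-i(\sigma\cdot\nabla)+\sigma_3$, with fundamental solution $G$. The matrix $\Pi=i\sigma_3(\sigma\cdot\nu)$ is Hermitian with $\Pi^2=\sigma_0$. Put $\Pi_\pm=\frac12(\sigma_0\pm\Pi)$. Norms and scalar products are those of $L^2(\Gamma;\C^2)$ unless stated otherwise.

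\textit{Step 1.} Let $\psi_\pm\in H^1(\Omega_\pm;\C^2)$ solve $D\psi_\pm=0$, and put $\xi=i(\sigma\cdot\nu)(\psi_+-\psi_-)$ on $\Gamma$. By \eqref{jump},
\[
(\theta\sigma_3+\cE_1)\xi=\theta\Pi(\psi_+-\psi_-)+\tfrac12(\psi_++\psi_-).
\]
Applying $\Pi_\pm$ and expanding the squares, we obtain
\begin{equation}\label{id}
\begin{split}
&\|(\theta\sigma_3+\cE_1)\xi\|^2-(\theta+\tfrac12)^2\|\xi\|^2\\
&\qquad=-2\theta\big(\|\Pi_-\psi_+\|^2+\|\Pi_+\psi_-\|^2\big)+(1+2\theta)\re(\psi_+,\psi_-).
\end{split}
\end{equation}
It suffices to make the right-hand side negative.

\textit{Step 2.} Let $P$ be as in Lemma~\ref{l:P}. Since $\Omega_+$ is simply connected and $\partial P$ has no zeros, there is $u\in C^1(\overline{\Omega_+})$ with $u^2=2\partial P$. Equation \eqref{P} becomes $2\bar\partial u=\bar u$. On $\Gamma$ we have $\nabla P=|\nabla P|\nu$, that is, $\bar u=\nu u$. Hence $f=(u,-i\bar u)^\top$ satisfies
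\[
Df=0\ \text{ in }\Omega_+,\qquad\Pi f=f\ \text{ on }\Gamma,\qquad|f|\le Ce^{-c\varrho}.
\]

\textit{Step 3.} We claim that $\psi=G(\cdot-x)v$ satisfies $(f,\psi)\ne0$ for some $x\in\Omega_+$ and $v\in\C^2$. Note that $\psi$ is an exponentially decaying $H^1$-solution in $\Omega_-$.

Suppose that the claim is false. Let $U=\frac1\pi K_0(|\cdot|)*(u\delta_\Gamma)$ and $\mathsf F=(U,-i\bar U)^\top$. The function $U$ is continuous in $\R^2$, smooth off $\Gamma$, and bounded by $Ce^{-c\varrho}$. We have $D^2\mathsf F=(1-\Delta)\mathsf F=2f\delta_\Gamma$, so $D\mathsf F=2G*(f\delta_\Gamma)$. Since $G(x)^*=G(-x)$, our assumption says that $D\mathsf F=0$ in $\Omega_+$. On the other hand,
\[
D(1_{\Omega_+}f)=i(\sigma\cdot\nu)f\delta_\Gamma=\sigma_3f\delta_\Gamma=\tfrac12D^2\sigma_3\mathsf F.
\]
The operator $D$ is injective on tempered distributions, and $D\sigma_3+\sigma_3D=2$. Thus
\[
1_{\Omega_+}f=\mathsf F-\tfrac12\sigma_3D\mathsf F.
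\]
In $\Omega_+$ this gives $U=u$. In $\Omega_-$ it gives $D\mathsf F=2\sigma_3\mathsf F$, that is, $2\bar\partial U=-\bar U$. Hence $\bar\partial(-U^2)=|U|^2$ is real in the simply connected domain $\Omega_-$, and $-U^2=2\partial\widetilde P$ for a real function $\widetilde P$. This function solves \eqref{P}. Since $U=u$ on $\Gamma$, it satisfies the assumptions of Lemma~\ref{l:rig}. So $\Gamma$ is straight, a contradiction.

\textit{Step 4.} Let $\phi\in C_0^\infty(\R^2)$ equal $1$ near $0$, and put $\phi_n=\phi(\cdot/n)$. The function $g_n=-i1_{\Omega_+}(\sigma\cdot\nabla\phi_n)f$ satisfies $\|g_n\|^2_{L^2(\R^2)}\le C/n$. Therefore $G*g_n\to0$ in $H^1(\R^2;\C^2)$. The functions $\psi_+=\phi_nf-G*g_n$ are $H^1$-solutions in $\Omega_+$, and their traces equal $\phi_nf+o(1)$ in $L^2(\Gamma;\C^2)$. Take $\psi_-=\varepsilon\psi$ with $\varepsilon\in\C$. As $n\to\infty$, the right-hand side of \eqref{id} tends to
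\[
-2\theta|\varepsilon|^2\|\Pi_+\psi\|^2+(1+2\theta)\re\big(\bar\varepsilon(f,\psi)\big).
\]
This is negative for a suitable small $\varepsilon$.
\end{proof}

\section{Proof of Theorem~\ref{t:ex}}\label{s:ex}

\subsection{The case $\tau\le-|\eta|$}
\textit{Step 1.} Let $\tau<-|\eta|$ and $d\ne-4$. In \eqref{T} we have $a<0<b$, so $\theta<0$, and
\[
\mu^2-(\theta+\tfrac12)^2=(a+\tfrac12)(b-\tfrac12).
\]
The two factors increase with $z$. They vanish at $z_1$, where $r=2/|\alpha|$, and at $z_2$, where $r=\beta/2$. So $|\mu|<|\theta+\frac12|$ between $z_1$ and $z_2$, with equality at the endpoints. The function $\mu$ vanishes only at the point $z_0$ where $r^2=\beta/|\alpha|$, and $z_0$ lies strictly between $z_1$ and $z_2$. In particular, $\theta\ne-\frac12$ on the closed interval.

Put $\delta(z)=\dist(0,\sigma(\theta\sigma_3+\cE_\kappa))$. This function is continuous, and $\delta<|\mu|$ at $z_1$ and $z_2$ by Proposition~\ref{p:key}.

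Suppose first that $\delta(z_0)>0$. Then on each side of $z_0$ there is a point $z$ in the gap with $\delta(z)=|\mu(z)|$. By the symmetry of the spectrum and \eqref{ess}, $-\mu$ is an eigenvalue of $\theta\sigma_3+\cE_\kappa$ at such a point. Thus $\ker T(z)\neq\{0\}$, and \eqref{BS} yields two eigenvalues of $A_{\eta,\tau}$.

If $\delta(z_0)=0$, then $\ker T(z_0)\ne\{0\}$, and we show that its dimension is even. Fix $\kappa=\kappa(z_0)$. For $\theta\le0$, $\theta\ne-\frac12$, the operators $\theta\sigma_3+\cE_\kappa$ are Fredholm and have symmetric spectrum. So the parity of the dimension of their kernel is locally constant in $\theta$. The kernel is trivial for $\theta=0$, by \eqref{jump}, and for $\theta<-\|\cE_\kappa\|$. Hence the dimension is always even, and $z_0$ has multiplicity at least two.

\textit{Step 2.} Let $\tau=-|\eta|<0$. By \eqref{sym} we may assume that $\alpha<0=\beta$. By \eqref{BS}, $z$ is an eigenvalue if $1/|\alpha|$ is an eigenvalue of $r\kappa S_\kappa$. The norm of this operator is continuous in $z$ and tends to $0$ as $z\to-m$. At $z_1$ it exceeds $1/|\alpha|$, by \eqref{EI}. So it equals $1/|\alpha|$ at some $z\in(-m,z_1)$. There $\sup\se(r\kappa S_\kappa)=r/2<1/|\alpha|$, so $1/|\alpha|$ is an eigenvalue. This proves (i).\qed

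\subsection{The critical case}
By \eqref{sym}, $A_{\eta,\tau}\simeq A_{-\eta,-\tau}\simeq-A_{\eta,-\tau}$. So it suffices to prove accumulation from the left when $\eta>0$. Then $a=b=\frac12$ at $z_*$, and $a>b>0$ for $z<z_*$.

With $\Lambda=(1-\partial_s^2)^{1/4}$, define on its maximal domain in $L^2(\Gamma;\C^2)$
\[
L(z)=\Lambda\big[F-4V(\sigma\cdot\nu)\cC_z(\sigma\cdot\nu)V^*\big]\Lambda=4\Lambda V(\sigma\cdot\nu)(F^{-1}-\cC_z)(\sigma\cdot\nu)V^*\Lambda .
\]
The second equality uses $d=4$. This is the operator $\Theta-M(z)$ of \cite[Sections~3.3, 4.1, 4.3]{BEHT}, where the following is shown. It is self-adjoint and its domain contains $H^1(\Gamma;\C^2)$. It depends on $z$ through a bounded norm continuous term. One has $0\in\sigma(L(z))$ if and only if $z\in\sigma(A_{\eta,\tau})$. Finally, $L(z)$ is a compact perturbation of the multiplier
\[
4\sqrt{1+p^2}\;\sigma_2R\big(\diag(a,b)-e_\kappa(p)\big)R\sigma_2 .
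\]
The matrix in the middle has trace $a+b$ and determinant $(a-b)\kappa/(2\sqrt{p^2+\kappa^2})$. So for $z<z_*$ the multiplier is uniformly positive, and the negative spectral subspace of $L(z)$ has finite dimension.

Suppose that an interval $(z_*-\varepsilon,z_*)$ contains no eigenvalue. On it, this dimension is a constant $n$. By continuity, $L(z_*)$ is not negative on any $(n+1)$-dimensional subspace of $H^1(\Gamma;\C^2)$. By density, the spectral subspace of $\cE=\cE_{\kappa(z_*)}$ for $(\frac12,\infty)$ has dimension at most $n$. Now $\cE$ is equivalent to $-\cE$ by means of $J$, and to $-(4\cE)^{-1}$ by \eqref{jump}. Hence $\cE^2-\frac14$ has finite rank. By \eqref{jump},
\[
\cE(\sigma\cdot\nu)+(\sigma\cdot\nu)\cE=\cE^{-1}(\cE^2-\tfrac14)(\sigma\cdot\nu),
\]
so this anticommutator, familiar from \cite{AMV}, has finite rank too. Its upper right entry $\kappa(S_\kappa\bar\nu-\bar\nu S_\kappa)$ has the kernel
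\[
k(s,t)=\frac\kappa{2\pi}K_0(\kappa|\gamma(s)-\gamma(t)|)\big(\bar\nu(\gamma(t))-\bar\nu(\gamma(s))\big).
\]
The map $t\mapsto k(\cdot,t)\in L^2(\R)$ is continuous, so all functions $k(\cdot,t)$ lie in the finite-dimensional range. But $k(\cdot,t)$ is smooth away from $t$, and its derivative is unbounded near $t$ whenever $\ddot\gamma(t)\ne0$. For these infinitely many $t$ the functions are linearly independent. This contradiction proves (ii).\qed

\subsection{The case of small $\min\{d,16/d\}$}
By \eqref{sym} we may assume that $\alpha,\beta<0$, $d<4$, and $d\,\mathfrak n(\Gamma)^2<1$. We have
\[
F^{-1}+\cC_z\le\begin{pmatrix}\alpha^{-1}+Cr&W_\kappa\\W_\kappa^*&\beta^{-1}\end{pmatrix},
\]
and the right-hand side is uniformly negative for $z$ close to $-m$. At $z_1$ we have $a=-\frac12$, so $\sup\sigma(T(z_1))>0$ by \eqref{EI}. Hence $\sup\sigma(T(z))=0$ for some $z\in(-m,z_1)$. By \eqref{ess}, $\sup\se(T(z))$ equals $a+\frac12$ or $\mu+(\theta^2+\frac14)^{1/2}$. Both numbers are negative, since $z<z_1$, $\mu<0$, and $\mu^2=\theta^2+1/d$. Thus $\ker T(z)\ne\{0\}$, which proves (iii).\qed

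\section{Proof of Theorem~\ref{t:abs}}\label{s:abs}

\begin{proof}[Proof of Theorem~\ref{t:abs}~(i)]
If $d=-4$ and $\tau<0$, then $\se(A_{\eta,\tau})=\R$. Let $\tau\ge|\eta|$, so that $\sigma_3F\ge0$. If $|z|<m$ and $\xi=-F\cC_z\xi$, then
\[
(m+z)S_\kappa[\xi_1]+(m-z)S_\kappa[\xi_2]=\re(\sigma_3\xi,\cC_z\xi)=-(\sigma_3F)[\cC_z\xi]\le0 .
\]
So $\xi=0$, and \eqref{BS} gives the claim.
\end{proof}

For (ii), let $H$ be the Cauchy operator with kernel ${\rm p.v.}\,\frac i{2\pi}\frac{\bt(y)}{x-y}$, and put $X=HH^*$. If $1/d\notin\sigma(X)$, define
\begin{equation}\label{D}
\mathcal D(h)=X(X-1/d)^{-1}[h]-\tfrac12\|h\|^2 .
\end{equation}
The following lemma is proved in Appendix~\ref{s:app}.

\begin{lem}\label{l:curve}
Let $0<d<4$. There is a curve $\Gamma$ as in Hypothesis~\ref{hyp}, coinciding with a horizontal line and having $\bt=1$ outside a compact set, with the following properties. One has $1/d\notin\sigma(X)$, the spectral subspace of $X$ for $(1/d,\infty)$ has finite dimension $N$, and $\mathcal D(h)>0$ for $h=1-\bar\bt$. In particular, $\Gamma$ is not straight.
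\end{lem}

\begin{proof}[Proof of Theorem~\ref{t:abs}~(ii)]
By \eqref{sym} we may assume that $\alpha,\beta<0$ and $d<4$. Take $\Gamma$ from Lemma~\ref{l:curve}. We show that $(-m,z_1)$ contains no eigenvalue if $m$ is small. A dilation of $\Gamma$ then gives the result for any prescribed $m$. Put $W_0=H\bar\bt$, and let $\cE_0$ have diagonal entries $0$ and off-diagonal entries $W_0,W_0^*$.

\textit{Step 1.} The Schur complement of the lower right entry of $F^{-1}+\cE_0$ is $|\beta|(X-1/d)$. So $F^{-1}+\cE_0$ is positive on an $N$-dimensional subspace. By density, we may take it to consist of compactly supported smooth functions with mean value zero. For $\kappa\le1$ and bounded $\rho$ we have
\[
|K_0(\kappa\rho)+\log\kappa|\le C(1+|\log\rho|),\qquad|\chi(\kappa\rho)-1|\le C\kappa\rho.
\]
Hence $(\cC_z-\cE_0)[\xi]\to0$ on this subspace as $m\to0$, uniformly in $|z|<m$. So for small $m$, all operators $F^{-1}+\cC_z$ are positive on it.

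If some $z\in(-m,z_1)$ is an eigenvalue, then $F^{-1}+\cC_z$ is non-negative on a subspace of dimension $N+1$. By strict monotonicity, $F^{-1}+\cC_{z_1}$ is positive on that subspace. At $z_1$ we have $a=-\frac12$, $b=-2/d$, and $\kappa=4|\alpha|m/(4+\alpha^2)$. It therefore suffices to show that, for small $\kappa$,
\[
Q_\kappa=\diag(\tfrac12,\tfrac2d)-V\cE_\kappa V^*=Q_\kappa^\Sigma-\cK_\kappa,\qquad\cK_\kappa=V\cE_\kappa V^*-\cE_\kappa^\Sigma,
\]
is not negative on any subspace of dimension $N+1$.

\textit{Step 2.} Let $w_\kappa(s)=1+\kappa|s|$, let $e$ be the constant function $(1,0)^\top$, and put
\[
g=(0,H^*h)^\top,\qquad\ell=\tfrac12\|h\|^2=\int_\R(1-\re\dot\gamma)\,ds.
\]
We claim that, as $\kappa\to0$,
\begin{equation}\label{lim}
w_\kappa\cK_\kappa w_\kappa\to\cK_0,\qquad w_\kappa\cK_\kappa e\to g,\qquad\cK_\kappa[e]\to\ell/2,
\end{equation}
in the Hilbert--Schmidt norm, in $L^2$, and in $\R$, respectively.

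With $\rho=|\gamma(s)-\gamma(t)|$, the kernel of $\cK_\kappa$ has the entries
\begin{align*}
k_{11}&=\frac\kappa{2\pi}\big(K_0(\kappa\rho)-K_0(\kappa|s-t|)\big),\\
k_{21}&=\frac i{2\pi}\bigg(\frac{\chi(\kappa\rho)\,\overline{\dot\gamma(s)}}{\overline{\gamma(s)}-\overline{\gamma(t)}}-\frac{\chi(\kappa|s-t|)}{s-t}\bigg),\qquad k_{12}(s,t)=\overline{k_{21}(t,s)},\\
k_{22}&=-k_{11}-\frac\kappa{2\pi}\big(\overline{\dot\gamma(s)}\dot\gamma(t)-1\big)K_0(\kappa\rho).
\end{align*}
They vanish if $s,t>M$ or $s,t<-M$. Elsewhere $\varsigma=1+|s|+|t|$ is comparable to $1+|s-t|$. We have $|\gamma(s)-\gamma(t)-(s-t)|\le C\min\{1,|s-t|\}$, and $\gamma(s)-\gamma(t)=s-t-\ell$ for $s>M$, $t<-M$. The functions $\chi(x)$ and $-\chi'(x)=xK_0(x)$ are bounded by $Ce^{-x/2}$. For $\kappa\le1$ the mean value theorem now gives
\[
0\le k_{11}\le\frac{C\kappa e^{-c\kappa\varsigma}}\varsigma,\qquad
|k_{ij}|\le Ce^{-c\kappa\varsigma}\begin{cases}\varsigma^{-1},&\min\{|s|,|t|\}\le M,\\ \varsigma^{-2},&\text{otherwise}.\end{cases}
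\]
The exponential absorbs the weights, and the last factor is in $L^2(\R^2)$. The first limit in \eqref{lim} follows by dominated convergence.

The first component of $w_\kappa\cK_\kappa e$ has norm at most
\[
\|w_\kappa(s)k_{11}w_\kappa(t)\|_{L^2(\R^2)}\|1/w_\kappa\|=O(\kappa|\log\kappa|^{1/2}\kappa^{-1/2})\to0 .
\]
The second component is $w_\kappa(s)\int k_{21}(s,t)\,dt$. For $|s|>M$ it is bounded by $C/(1+|s|)$. For $|s|\le M$ and large $|t|$ we have, uniformly in $\kappa$,
\[
k_{21}(s,t)=\frac i{2\pi}\big(1-\overline{\dot\gamma(s)}\big)\frac{\chi(\kappa|t|)}t+O(t^{-2}),
\]
and the leading term is odd in $t$. By dominated convergence, the second component tends in $L^2$ to $H^*1$, understood as a symmetric principal value at infinity. In the same sense $\int_\Gamma(x-y)^{-1}dy=0$ for $x\in\Gamma$, by Cauchy's theorem. This means $H^*\bar\bt=0$, so $H^*1=H^*h$.

In $\cK_\kappa[e]=\iint k_{11}$, the region $\min\{|s|,|t|\}\le M$ contributes $O(\kappa|\log\kappa|)$. The rest equals
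\[
\frac\kappa\pi\int_0^\infty x\big(K_0(\kappa(x+2M-\ell))-K_0(\kappa(x+2M))\big)dx\ \longrightarrow\ \frac\ell\pi\int_0^\infty xK_1(x)\,dx=\frac\ell2 .
\]
This proves \eqref{lim}.

\textit{Step 3.} Put $v=\kappa/\sqrt{p^2+\kappa^2}$. The symbol of $Q^\Sigma_\kappa$ has diagonal entries $\frac{1-v}2$ and $\frac2d+\frac v2$, and determinant $\frac{1-v}2(\frac2d-\frac12)$. Since $d<4$, it is bounded below by $c\diag\big(p^2/(p^2+\kappa^2),1\big)$.

For $\xi\in L^2(\R;\C^2)$ let $\varphi$ be the part of $\xi_1$ with frequencies $|p|\le\kappa$. Put
\[
\xi'=\xi-\varphi e,\qquad\lambda=\varphi(0),\qquad\zeta=(\xi-\lambda e)/w_\kappa .
\]
These depend linearly on $\xi$. The bound on the symbol, and Hardy's inequality for $\varphi-\lambda$, give
\begin{equation}\label{hardy}
\|\xi'\|^2+\kappa^{-2}\|\dot\varphi\|^2+\|\zeta\|^2\le CQ_\kappa^\Sigma[\xi].
\end{equation}

\textit{Step 4.} The Schur complement of the upper left entry of
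\[
Q_0=\begin{pmatrix}1/2&-H\\-H^*&2/d\end{pmatrix}
\]
is $2(1/d-H^*H)$. So $Q_0$ is boundedly invertible with exactly $N$ negative eigenvalues, and $-Q_0^{-1}[g]=\frac12X(X-1/d)^{-1}[h]$. Completing the square, we get
\[
\mathfrak q[\zeta,\lambda]:=Q_0[\zeta]-2\re(\lambda g,\zeta)-\tfrac\ell2|\lambda|^2=Q_0[\zeta-\lambda Q_0^{-1}g]+\tfrac12\mathcal D(h)|\lambda|^2 .
\]
Since $\mathcal D(h)>0$, the form $\mathfrak q$ is positive definite on a closed subspace $\mathcal L\subset L^2(\R;\C^2)\oplus\C$ of codimension $N$.

Suppose that, along a sequence $\kappa_n\to0$, the operator $Q_{\kappa_n}$ is negative on a subspace of dimension $N+1$. Choose $\xi_n$ in it with
\[
(\zeta_n,\lambda_n)\in\mathcal L,\qquad Q^\Sigma_{\kappa_n}[\xi_n]+|\lambda_n|^2=1 .
\]
By \eqref{hardy}, a subsequence of $(\zeta_n,\lambda_n)$ converges weakly to some $(\zeta,\lambda)\in\mathcal L$. Moreover, $\varphi_n-\lambda_n\to0$ locally uniformly, so $\xi_n'\to\zeta$ weakly. The symbols of $Q^\Sigma_{\kappa_n}$ are non-negative, and they converge to that of $Q_0^\Sigma$ uniformly on each set $\{|p|>\varepsilon\}$. Hence
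\[
\liminf Q^\Sigma_{\kappa_n}[\xi_n]\ge Q_0^\Sigma[\zeta].
\]
Inserting $\xi_n=w_{\kappa_n}\zeta_n+\lambda_ne$ and using \eqref{lim} and the compactness of $\cK_0$, we also find
\[
\cK_{\kappa_n}[\xi_n]\to\cK_0[\zeta]+2\re(\lambda g,\zeta)+\tfrac\ell2|\lambda|^2 .
\]
Thus $\mathfrak q[\zeta,\lambda]\le0$, and so $(\zeta,\lambda)=0$. But then $\lambda_n\to0$ and $Q^\Sigma_{\kappa_n}[\xi_n]<\cK_{\kappa_n}[\xi_n]\to0$. This contradicts the normalization.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{l:curve}}\label{s:app}

We first work with smooth closed Jordan curves, for which $H$, $X$, and $\mathcal D$ are defined as above and $H^2=\frac14$. For points $\zeta,\omega$ of such a curve put
\[
h_\omega(\zeta)=\frac{\bt(\omega)}{\zeta-\omega}-\frac{\overline{\bt(\zeta)}}{\bar\zeta-\bar\omega}.
\]
Then $\frac i{2\pi}h_\omega(\zeta)$ is the continuous kernel of the Kerzman--Stein operator $H-H^*$ \cite{KS}.

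Transfer these objects unitarily to the parameter circle. By Taylor's formula, the kernel of $H$ is then a fixed Hilbert kernel plus a bounded kernel, and both the latter and $h_\omega$ depend continuously, in the supremum norm, on the parametrization in $C^2$. So the two conditions
\begin{equation}\label{open}
1/d\notin\sigma(X),\qquad\mathcal D(h_\omega)>0
\end{equation}
are stable under $C^2$-small perturbations of the curve.

\textit{Step 1.} There are curves with $\|H\|$ arbitrarily large; cf.\ \cite{BR}. Indeed, take a curve that contains the segment $[10,11]$ and an arc of length $L$ in the unit disc. Testing $H$ with $\bar\bt$ times the indicator function of the arc gives $\|H\|\ge c\sqrt L$.

Fix a curve with $\|H\|^2>1/d$. Let $\phi$ be a conformal map of the unit disc onto its interior. This map is smooth up to the boundary, with $\phi'\neq0$. Consider the level curves $\phi(q\mathbb T)$, $0<q\le1$. The function
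\[
\frac{\sqrt{\phi'(z)}\sqrt{\phi'(w)}}{\phi(z)-\phi(w)}-\frac1{z-w}=\sum_{j,k\ge0}b_{jk}z^jw^k
\]
is holomorphic in the bidisc. Put $\phi_q=\phi(q\,\cdot)$, and apply the unitary map $\varphi\mapsto\sqrt{\phi_q'}\,\varphi\circ\phi_q$ onto $L^2(\mathbb T)$. With respect to the non-negative and the negative Fourier modes, the operator $H$ of $\phi(q\mathbb T)$ becomes
\[
\begin{pmatrix}1/2&B_q\\0&-1/2\end{pmatrix},\qquad(B_q)_{jk}=-q^{j+k+1}b_{jk}.
\]
The operator $B_q$ is compact. The spectrum of $X$ above $\frac14$ consists of eigenvalues $\lambda_1(q)\ge\lambda_2(q)\ge\dots$, where $\lambda_j^{1/2}-\frac14\lambda_j^{-1/2}=s_j(B_q)$ are the non-zero singular values of $B_q$. As for the classical Grunsky matrix, the explicit form of $B_q$ gives $s_j(B_q)\le(q/q')s_j(B_{q'})$ for $q<q'$. So all $\lambda_j(q)$ are strictly increasing. Since $B_q\to0$ as $q\to0$, and $\frac14<1/d<\lambda_1(1)$, there is $q_0\in(0,1)$ with $\lambda_1(q_0)=1/d$.

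\textit{Step 2.} Let $\varphi$ be an eigenfunction for $\lambda_1(q_0)$. Then $(H-H^*)\varphi\ne0$, since otherwise $X\varphi=H^2\varphi=\varphi/4$. So $(\varphi,h_\omega)\neq0$ for some $\omega=\phi(q_0e^{i\vartheta})$.

Keep $\vartheta$ fixed and let $q\downarrow q_0$. The eigenvalues that converge to $1/d$ all do so from above. The rest of the spectrum stays away from $1/d$. The projection of $h_\omega$ onto the corresponding group of eigenspaces has a non-zero limit. Hence $\mathcal D(h_\omega)\to+\infty$, and \eqref{open} holds for some $q>q_0$.

By a smooth, $C^2$-small perturbation, we can make the curve coincide near $\omega$ with its osculating circle or line, while keeping \eqref{open}. Call the new curve $\widetilde\Gamma$. After a rigid motion, $\omega=0$ and $\bt(0)=1$. As in Step~1, the spectrum of its operator $X$ above $\frac14$ is discrete.

\textit{Step 3.} We use the well-known M\"obius invariance of $H$; see, e.g., \cite{BE}. Let $\Gamma$ be the image of $\widetilde\Gamma\setminus\{0\}$ under $\zeta\mapsto-1/\zeta$. It is smooth and coincides with a horizontal line outside a compact set. Its unit tangent at $-1/\zeta$ is $\bt(\zeta)\bar\zeta/\zeta$, which equals $1$ on the ends. The map
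\[
(\mathcal U\varphi)(\zeta)=\varphi(-1/\zeta)/\zeta
\]
is unitary from $L^2(\Gamma)$ onto $L^2(\widetilde\Gamma)$. A change of variables shows that it intertwines the two Cauchy operators and maps $1-\bar\bt$ to $h_0$. So \eqref{open} gives the assertion of the lemma.\qed

\end{document}
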